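# The Korteweg system in bmo⁻¹ with arbitrarily large density jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haspot proved a Koch–Tataru theorem for the Navier–Stokes–Korteweg system with quantum capillarity and $\kappa\le\mu$, assuming that two effective momenta are small in $\mathrm{bmo}^{-1}$. For $\kappa<\mu$ this forces the jumps of the density to be small. We prove existence and uniqueness for all $\kappa,\mu>0$ when a single effective momentum is small. For $\kappa<\mu$ the initial density may be any measurable function bounded above and away from zero. In dimensions $N\le3$ and for small $\kappa/\mu$, the result covers a fluid released from rest with density jumps of any prescribed size and arbitrary geometry. We also obtain global solutions with such jumps.

## 1. Introduction

On $\mathbb R^N$, $N\ge1$, consider
$$
\partial_t\rho+\operatorname{div}m=0,\qquad
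\partial_tm+\operatorname{div}(\rho u\otimes u)-2\mu\operatorname{div}(\rho Du)+\nabla P(\rho)=\kappa^2\operatorname{div}(\rho\nabla^2\log\rho).\tag{1}
$$
Here $m=\rho u$, $Du$ is the symmetric gradient, and $P\in C^\infty(0,\infty)$ need not be monotone. By rescaling time **we take $\mu=1$**, so $\kappa>0$ stands for the ratio $\kappa/\mu$. Put
$$
\delta=\sqrt{1-\kappa^2},\qquad c=1-\delta,\qquad w=m+c\nabla\rho .
$$
If $\kappa\le1$ then $\kappa^2/2\le c\le\kappa^2$. If $\kappa>1$ then $\delta=i\sqrt{\kappa^2-1}$ and $w$ is complex.

We use the norms of Koch and Tataru [KT]:
$$
[f]_T=\sup_{0<t\le T}\sqrt t\,\|f(t)\|_\infty,\qquad
\|f\|_{\mathcal C_T}^2=\sup_{x,\ 0<R^2\le T}R^{-N}\int_0^{R^2}\!\!\int_{B(x,R)}|f|^2,
$$
together with $\|f\|_{\mathcal E_T}=\max([f]_T,\|f\|_{\mathcal C_T})$ and $\|f_0\|_{\mathrm{bmo}^{-1}_T}=\|e^{t\Delta}f_0\|_{\mathcal C_T}$.

A *solution on $(0,T]$* is a classical solution of (1) such that:

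- all its derivatives are bounded on $[s,T]\times\mathbb R^N$ for each $s>0$;
- $\rho>0$, $\rho^{\pm1}\in L^\infty$ and $m,\nabla\rho\in\mathcal E_T$;
- $(\rho,m)(t)\to(\rho_0,m_0)$ in distributions as $t\to0$.

### Previous results

To my knowledge, the best result for discontinuous densities in several dimensions is Haspot's [H1, Theorem 1]. For $\kappa\le1$ and $\rho_0^{\pm1}\in L^\infty$, it gives a local solution when the solenoidal and potential parts of **both**
$$m_0+(1-\delta)\nabla\rho_0\quad\text{and}\quad m_0+(1+\delta)\nabla\rho_0$$
are small in $\mathrm{bmo}^{-1}_T$. For $\kappa<1$ this makes $\nabla\rho_0$ small in $\mathrm{bmo}^{-1}_T$. For a planar jump, that norm is a constant times the height of the jump, whatever $T$ is. So only small jumps are allowed. The global result [H1, Theorem 2] requires $\rho_0$ to be uniformly close to a constant.

Other well-posedness results do not cover large jumps in several dimensions.

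- The critical Besov theory [DD, CDX, SX] has $\rho_0-\bar\rho\in\dot B^{N/q}_{q,1}$, so $\rho_0$ is continuous. The larger space $\dot B^{N/2}_{2,\infty}$ of [H2] contains no jump across a hypersurface when $N\ge2$.
- The recent large-data global theorems [HMZ, HGL, GHL] concern $\kappa=1$ and regular densities. The extension [GHMZ] to other viscosity laws also concerns regular data.
- In one dimension, Burtea and Haspot [BH] allow large jumps under a one-sided condition, for viscosities such as $\rho^\alpha$ with $\alpha<1/2$.

### Results

Fix $M\ge1$. Set $I=[\frac1{2M},2M]$, $p=\max_I|P'|$, and
$$\theta=\tfrac78\quad(N\le3),\qquad\theta=1+\tfrac N4\quad(N\ge4).$$

**Theorem 1.** *Let $N\ge1$ and $\kappa>0$. There are $\varepsilon_0,\varepsilon_1,\varepsilon>0$, depending only on $N,M,\kappa$ and **independent of $\kappa$ for $\kappa\le\frac12$**, with the following property. Let $\rho_0$ be measurable with $M^{-1}\le\rho_0\le M$. Let $m_0\in\mathcal S'$ and $T>0$ satisfy*
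$$
\|m_0+c\nabla\rho_0\|_{\mathrm{bmo}^{-1}_T}\le\varepsilon|c|^\theta,\qquad pT\le\varepsilon|c|^{\theta+1/2}.\tag{2}
$$
*Then (1) has exactly one solution on $(0,T]$ with these data and*
$$
[w]_T\le\varepsilon_0|c|^{1/2},\qquad\|w\|_{\mathcal C_T}\le\varepsilon_1|c|^\theta.\tag{3}
$$
*Its density takes values in $I$.*

**Theorem 2.** *In Theorem 1, let $\kappa<1$, $\bar\rho\in[M^{-1},M]$ and $P'(\bar\rho)>0$. There is $\alpha_0=\alpha_0(N,M,\kappa,P,\bar\rho,T)>0$ such that, if also*
$$\|\rho_0-\bar\rho\|_{L^2}+\|m_0\|_{H^{-1}}\le\alpha_0,$$
*then the solution is smooth for all $t>0$ and $\|(\rho-\bar\rho,m)(t)\|_\infty\to0$ as $t\to\infty$.*

Since $\theta<1$ for $N\le3$, the term $c\nabla\rho_0$ in (2) is negligible for small $\kappa$. This gives the following statement.

**Corollary 3.** *Let $N\le3$ and $M\ge1$. There is $\kappa_0(N,M)>0$ such that the following holds for $0<\kappa\le\kappa_0$ and every $P$.*

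*(a) For **every** measurable $\rho_0$ with $M^{-1}\le\rho_0\le M$ and **every** $u_0\in L^N+L^\infty$, Theorem 1 applies to $(\rho_0,\rho_0u_0)$ for some $T>0$.*

*(b) Let $u_0=0$ and $\rho_0=\rho_*1_E+\bar\rho\,1_{E^c}$, where $\rho_*,\bar\rho\in[M^{-1},M]$ and $P'(\bar\rho)>0$. If the measurable set $E$ has small enough measure, the solution is global.*

Compared with [H1], the second smallness condition is removed, the restriction $\kappa\le1$ is removed, and global existence no longer requires smallness of $\rho_0-\bar\rho$ in $L^\infty$.

Three limitations remain. Uniqueness is proved in a ball of $\mathcal E_T$, as in the fixed-point arguments of [KT, H1]. For $\kappa>1$, the imaginary part of (2) still forces small jumps. Arbitrary jumps *at rest* are obtained only for $N\le3$ and small $\kappa$.

### Method

When $P$ is constant and $\kappa\le 1$, the pair $\rho=e^{ct\Delta}\rho_0$, $w=0$ is an exact solution, a quasi-solution in the sense of [H2]. The linearization around it is
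$$\partial_tw=c\Delta w+2\delta\operatorname{div}\big(\rho D(w/\rho)\big).$$
It contains the drift $\nabla\log\rho$, which is large and critical, so it is not a small perturbation of a constant-coefficient system.

The main new point is that it has an exact energy identity at the level of $H^{-1}$. For solutions $\phi$ of the adjoint equation,
$$
\frac12\frac d{dt}\int\rho|D\phi|^2=c\int\rho|\nabla D\phi|^2+2\delta\int\rho^{-1}|\operatorname{div}(\rho D\phi)|^2 .
$$
We combine this with a Carleson embedding for $D\phi$ that is uniform in $c$. Its proof uses a Caccioppoli argument in the spirit of Kenig and Pipher [KP]. The exponent $\theta$ comes from passing from the viscous length $\sqrt t$ to the interface width $\sqrt{ct}$.

## 2. Preliminaries

Write $v=w/\rho$, $(\nabla v)_{ij}=\partial_jv_i$ and $a\odot b=\frac12(a\otimes b+b\otimes a)$. Substitute $u=v-c\nabla\log\rho$ in (1). The terms $\rho\nabla^2\log\rho$ collect the coefficient $c^2-2c+\kappa^2=0$. Using $v\odot\nabla\rho=Dw-\rho Dv$, we find that (1) is equivalent to the system of Jüngel [J] and Antonelli–Spirito [AS]:
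$$\partial_t\rho-c\Delta\rho=-\operatorname{div}w,\tag{4}$$
$$\partial_tw-c\Delta w=\operatorname{div}\big(2\delta\rho Dv-w\otimes v-P(\rho)\mathrm{Id}\big).\tag{5}$$
Let $\mathcal L=\Delta+\delta\nabla\operatorname{div}$ and $A\xi=c\xi+\delta(\xi+\xi^{\mathsf T})$. Two other forms of (5) are
$$\partial_tw-\mathcal Lw=-\operatorname{div}F,\qquad F=\rho^{-1}w\odot(w+2\delta\nabla\rho)+(P(\rho)-P(1))\mathrm{Id},\tag{6}$$
$$\rho(\partial_tv+u\cdot\nabla v)-\operatorname{div}(\rho A\nabla v)=-\nabla P(\rho).\tag{7}$$

The map $(\rho,w)\mapsto(\rho,Rw)(R^2t,x_0+Rx)$, with $P\mapsto R^2P$ and $T\mapsto T/R^2$, preserves the equations, (2) and (3). To *normalize at $(t_0,x_0)$* means to use this map to move that point to $(1,0)$.

**Smooth data.** The kernels of $e^{t\mathcal L}$ and $e^{t\Delta}$ and their derivatives satisfy Gaussian bounds. Hence, for both semigroups,
$$\|e^{t\mathcal L}\operatorname{div}f\|_{C^{\alpha+3/4}}\le C_\alpha t^{-7/8}\|f\|_{C^\alpha}\qquad(\alpha\ge0,\ 0<t\le1).\tag{8}$$
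By contraction, (4) and (6) are uniquely solvable for data $(\rho_0,w_0)\in C^{3/2}\times C^{3/4}$, for a time depending on their norm and on $\inf\rho_0$. By (8), higher regularity persists and is gained for $t>0$. We call this the *smooth theory*.

**Weights.** For $0<\gamma\le1$ let $\chi=\exp(\gamma\sqrt{1+|x|^2})$, and put
$$
\|f\|_\pm^2=\int\chi^{\pm1}|f|^2dx,\qquad|||f|||_\tau^2=\int_0^\tau\|f(t)\|_-^2dt,\qquad|||f|||=|||f|||_1 .
$$
We take $\gamma=1$ unless stated otherwise. We have $|\nabla\chi|\le\gamma\chi$, $|\nabla^2\chi|\le C\chi$ and $\chi(x)\le e^{|x-y|}\chi(y)$. Kernel bounds and the energy method give, uniformly in $\gamma$ and $t\le1$,
$$
\|e^{t\Delta}f\|_\pm^2+t\|\nabla e^{t\Delta}f\|_\pm^2+\int_0^1\|\nabla e^{s\Delta}f\|_\pm^2ds\le C\|f\|_\pm^2.\tag{9}
$$

We use Korn's inequality $\|\nabla\phi\|_2^2\le2\|D\phi\|_2^2$ for compactly supported $\phi$. We also use the pointwise bound
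$$|\nabla^2\phi|\le3|\nabla D\phi|,\tag{10}$$
which follows from $\partial_j\partial_k\phi_i=\partial_j(D\phi)_{ik}+\partial_k(D\phi)_{ij}-\partial_i(D\phi)_{jk}$.

**Constants.** In Sections 3–6 we assume $0<\kappa<1$. There $C$ depends only on $N$, $M$ and a positive lower bound for $\delta$. In particular it is uniform as $c\to0$. The constants $1\ge\varepsilon_0\ge\varepsilon_1\ge\varepsilon$ are chosen small in this order, with the same dependence.

## 3. Interior estimates

Put $\eta=\varepsilon_1c^\theta$. In this section $(\rho,w)$ is any solution on $(0,T]$ with
$$
M^{-1}\le\rho_0\le M,\qquad[w]_T\le\varepsilon_0\sqrt c,\qquad\|w\|_{\mathcal C_T}\le\eta,\qquad pT\le\sqrt c\,\eta.\tag{H}
$$
These conditions are scale invariant and remain true if $T$ is decreased.

**Lemma 4.** *If $\varepsilon_0$ is small, then $\rho\in I$ and*
$$\sqrt{ct}\,|\nabla\rho|+t|\partial_t\rho|+t|\nabla v|\le C,\qquad|u|\le C\sqrt{c/t}.$$
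*Each derivative of $(\rho,w)$ is bounded on $[s,T]\times\mathbb R^N$ in terms of $s,T,N,M,\kappa,P$ only.*

*Proof.* Duhamel's formula for (4) gives
$$\|\rho(t)-e^{ct\Delta}\rho_0\|_\infty\le C\int_0^t(c(t-s))^{-1/2}\|w(s)\|_\infty ds\le C\varepsilon_0,$$
so $\rho\in I$. The number $K=\sqrt c\,[\nabla\rho]_T$ is finite by the definition of a solution.

Normalize at any point. Put $\tilde\rho(t,y)=\rho(t,\sqrt c\,y)$ and $\tilde w(t,y)=c^{-1/2}w(t,\sqrt c\,y)$. Then
$$\partial_t\tilde\rho-\Delta\tilde\rho=-\operatorname{div}\tilde w,\qquad c\,\partial_t\tilde w-\mathcal L\tilde w=-\operatorname{div}\tilde F,$$
where $\tilde F=\tilde\rho^{-1}\tilde w\odot(c\tilde w+2\delta\nabla\tilde\rho)+(P(\tilde\rho)-P(1))\mathrm{Id}$.

Apply (8) on $[t-a,t]$ to the first equation, and on $[t-ca,t]$, in the variable $t/c$, to the second. With constants independent of $c$,
$$
\begin{aligned}
\|\tilde\rho(t)\|_{C^{\alpha+3/4}}&\le C_{\alpha,a}\sup_{[t-a,t]}\big(\|\tilde\rho\|_\infty+\|\tilde w\|_{C^\alpha}\big),\\
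\|\tilde w(t)\|_{C^{\alpha+3/4}}&\le C_{\alpha,a}\sup_{[t-a,t]}\big(\|\tilde w\|_\infty+\|\tilde F\|_{C^\alpha}\big).
\end{aligned}
$$
Take $a=1/10$. On $[\frac12,1]$ we have $|\tilde w|\le2\varepsilon_0$ and $|\tilde F|\le C(1+\varepsilon_0K)$. So $\tilde w$ in $C^{3/4}$, and then $\tilde\rho$ in $C^{3/2}$, are bounded by $C(1+\varepsilon_0K)$ on $[\frac7{10},1]$.

The point was arbitrary, so $K\le C(1+\varepsilon_0K)$. Hence $K\le C$ for small $\varepsilon_0$. Now $\tilde F$ is bounded in $C^{1/2}$, so $\tilde w$ is bounded in $C^{5/4}$ and $\tilde\rho(1)$ in $C^2$. This gives the stated inequalities. Further iteration gives the last assertion. ∎

Let $Z_r=(1/r,1)\times B(0,r)$ for $r>1$. Mixed norms list the time exponent first. The quadratic form $Q(\xi)=A\xi:\xi$ satisfies
$$Q(\nabla V)=c|\nabla V|^2+2\delta|DV|^2\ge|DV|^2,\qquad|A\xi|^2\le2Q(\xi).$$

**Lemma 5.** *Let $T\ge1$ and $1<r<R\le8$. If a smooth $V$ satisfies*
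$$\rho(\partial_tV+u\cdot\nabla V)-\operatorname{div}(\rho A\nabla V)=f+\operatorname{div}g\quad\text{in }Z_R,$$
*then*
$$\|V\|_{L^\infty L^2(Z_r)}+\|\nabla V\|_{L^2(Z_r)}\le C_{r,R}\big(\|V\|_{L^2(Z_R)}+\|f\|_{L^1L^2(Z_R)}+\|g\|_{L^2(Z_R)}\big).$$

*Proof.* Let $\zeta$ be a cutoff equal to $1$ on $Z_r$ and vanishing near the parabolic boundary of $Z_R$. Testing with $\zeta^2V$ and using conservation of mass gives
$$
\begin{aligned}
\frac12\frac d{dt}\int\zeta^2\rho|V|^2+\int\zeta^2\rho Q(\nabla V)
={}&\int\rho|V|^2\zeta(\partial_t\zeta+u\cdot\nabla\zeta)-2\int\zeta\rho A\nabla V:(V\otimes\nabla\zeta)\\
&+\int\zeta^2f\cdot V-\int g:\nabla(\zeta^2V).
\end{aligned}
$$
Here $|u|\le C$. Korn's inequality for $\zeta V$ gives $\int\zeta^2|\nabla V|^2\le C\int\zeta^2Q(\nabla V)+C\int|\nabla\zeta|^2|V|^2$. Integrate in time and use Young's inequality. ∎

Define the weight
$$
\omega(t,x)=\frac1T+\frac1{\eta^2t^{1+N/2}}\int_{t/8}^t\!\int e^{-|x-y|/\sqrt t}\,|w(s,y)|^2dy\,ds .
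$$
It scales like $1/t$ and satisfies
$$
\omega>0,\qquad\sqrt t\,|\nabla\omega|\le\omega,\qquad t\omega\le C,\qquad\int_0^{R^2}\!\!\int_{B(x_0,R)}\omega\le CR^N\quad(R^2\le T).\tag{11}
$$
The third property follows by covering $\mathbb R^N$ by balls of radius $\sqrt t$. For the fourth, use Fubini's theorem, $\int_s^{8s}dt/t=\log8$, and
$$t^{-N/2}\int_{B(x_0,R)}e^{-|x-y|/\sqrt t}dx\le Ce^{-|y-x_0|/(2R)}\qquad(t\le R^2),$$
then cover $\mathbb R^N$ by balls of radius $R$.

**Lemma 6.** *After normalizing at any point, and with $\Lambda=\eta\sqrt{\omega(1,0)}\le C\eta$,*
$$\|v\|_{L^\infty H^1(Z_2)}+\|\partial_tv\|_{L^2(Z_2)}+\sqrt c\,\|\nabla^2v\|_{L^2(Z_2)}\le C\Lambda.\tag{12}$$
*Moreover, on $(0,T]\times\mathbb R^N$,*
$$
|v|+\sqrt{ct}\,|\nabla v|\le C\varepsilon_1\sqrt\omega\times\begin{cases}\sqrt c,&N\le3,\\ c,&N\ge4.\end{cases}\tag{13}
$$
*In particular $|w|\le C\varepsilon_1\sqrt{c\,\omega}$ and $[w]_T\le C\varepsilon_1\sqrt c$.*

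*Proof.* After normalization $T\ge1$. On $Z_8$ we have $\|v\|_{L^2}\le C\Lambda$ and
$$|\nabla P(\rho)|\le Cpc^{-1/2}\le C\eta/T\le C\Lambda.$$
Lemma 5 applied to (7) gives $\|v\|_{L^\infty L^2(Z_6)}+\|\nabla v\|_{L^2(Z_6)}\le C\Lambda$.

Test (7) with $\zeta^2\partial_tv$, where $\zeta$ is a cutoff between $Z_4$ and $Z_6$. Since $A$ is symmetric,
$$
\begin{aligned}
\int\zeta^2\rho|\partial_tv|^2+\frac12\frac d{dt}\int\zeta^2\rho Q(\nabla v)
={}&\frac12\int\partial_t(\zeta^2\rho)Q(\nabla v)-2\int\zeta\rho A\nabla v:(\partial_tv\otimes\nabla\zeta)\\
&-\int\zeta^2(\rho u\cdot\nabla v+\nabla P)\cdot\partial_tv .
\end{aligned}
$$
By Lemma 4, $|\partial_t\rho|+|u|\le C$. Hence $\|\partial_tv\|_{L^2(Z_4)}+\|Dv\|_{L^\infty L^2(Z_4)}\le C\Lambda$. Korn's inequality gives the $L^\infty H^1$ bound on $Z_3$.

Equation (7) can be written as
$$\partial_tv-\mathcal Lv=B\nabla v-\rho^{-1}\nabla P,\qquad|B|\le Cc^{-1/2}.$$
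The interior $H^2$ estimate for $\mathcal L$ now completes (12).

Rescale $Z=(1-\frac c2,1)\times B(0,\sqrt c)$ parabolically to unit size. The coefficient $B$ becomes bounded. Interior regularity for $\partial_t-\mathcal L$ with bounded first-order coefficients (iterate the $W^{2,1}_q$ estimates) gives
$$|v(1,0)|+\sqrt c\,|\nabla v(1,0)|\le C\Big(\frac1{|Z|}\int_Z|v|^2\Big)^{1/2}+Cc\Lambda .$$
For $q\ge2$, the first term on the right is at most $Cc^{-N/(2q)}\|v\|_{L^\infty L^q(Z_2)}$. If $N\le3$, take $q=4$ and use $H^1\subset L^4$ to get $Cc^{-3/8}\Lambda$. If $N\ge4$, take $q=2$ to get $Cc^{-N/4}\Lambda$. Since $\eta=\varepsilon_1c^\theta$, this is (13). ∎

## 4. The dual estimate

Assume (H) with $T=1$, and let $0<\gamma\le1$. Let $\omega$ be any weight satisfying (11) and $|w|\le C\varepsilon_1\sqrt{c\,\omega}$.

Fix $\tau\le1$ and a vector field $h\in C_c^\infty((0,\tau)\times\mathbb R^N)$ with $\int_0^\tau\|h\|_+^2dt=1$. Let $\phi$ solve
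$$
-\partial_t\phi=c\Delta\phi+2\delta z+h,\quad\phi(\tau)=0,\qquad\text{where }\Phi=D\phi,\quad z=\rho^{-1}\operatorname{div}(\rho\Phi).\tag{14}
$$
This linear system has principal part $\mathcal L$, and its coefficients have bounded derivatives on $[s,\tau]$ for each $s>0$. So $\phi$ exists on $(0,\tau]$. On each $[s,\tau]$, it and its derivatives decay in $x$ faster than any exponential.

**Lemma 7.** *If $\varepsilon_1$ is small, then*
$$\sup_{0<t\le\tau}\|\Phi(t)\|_+^2+\int_0^\tau\big(\|\partial_t\phi\|_+^2+\|z\|_+^2+\|\sqrt\omega\,\Phi\|_+^2\big)dt\le C.$$

*Proof.* Fix $s\in(0,\tau)$ and consider the finite quantities
$$E=\sup_{[s,\tau]}\|\Phi\|_+^2+\int_s^\tau\big(\|\partial_t\phi\|_+^2+\|z\|_+^2\big)dt,\qquad J=\int_s^\tau\|\sqrt\omega\,\Phi\|_+^2dt .$$

*Step 1: $E\le C(1+\varepsilon_1^2J)$.* We have $-\partial_t\Phi=c\Delta\Phi+D(2\delta z+h)$. Together with (4), this gives
$$
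-\tfrac12\partial_t(\rho|\Phi|^2)=-c\rho|\nabla\Phi|^2+\tfrac c2\big(\rho\Delta|\Phi|^2-|\Phi|^2\Delta\rho\big)+\rho\Phi:\nabla(2\delta z+h)+\tfrac12|\Phi|^2\operatorname{div}w .
$$
Multiply by $\chi$ and integrate by parts:
$$
\begin{aligned}
-\frac12\frac d{dt}\int\chi\rho|\Phi|^2&+\int\chi\rho\big(c|\nabla\Phi|^2+2\delta|z|^2\big)\\
={}&-\int\chi\rho z\cdot h-\int\rho(\Phi\nabla\chi)\cdot(2\delta z+h)\\
&-c\int\rho\Big(\nabla\chi\cdot\nabla|\Phi|^2+\tfrac12|\Phi|^2\Delta\chi\Big)-\frac12\int w\cdot\nabla(\chi|\Phi|^2).
\end{aligned}
$$
By Young's inequality, the right side is at most half of the dissipation on the left plus
$$C\big(\|h\|_+^2+\|\Phi\|_+^2+c^{-1}\|\,|w|\Phi\|_+^2\big).$$
Use $c^{-1}|w|^2\le C\varepsilon_1^2\omega$ and Gronwall's lemma. This bounds $\sup\|\Phi\|_+^2+\int(c\|\nabla\Phi\|_+^2+\|z\|_+^2)dt$ by $C(1+\varepsilon_1^2J)$. The bound on $\partial_t\phi$ follows from (14) and (10).

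*Step 2: $J\le CE$.* Put $\varphi(t)=e^{(t-s)\Delta}\phi(s)$ and $\psi=\phi-\varphi$. By (10) and (9), $\int_s^\tau\|\partial_t\varphi\|_+^2dt\le C\|\Phi(s)\|_+^2$. Since $\psi(s)=0$, Hardy's inequality in time gives
$$\int_s^\tau t^{-2}\|\psi\|_+^2dt\le4\int_s^\tau\|\partial_t\psi\|_+^2dt\le CE.\tag{15}$$

The measure $1_{s<t<\tau}\,\omega\,dx\,dt$ gives mass at most $CR^N$ to every box $(s,s+R^2)\times B(x,R)$. For $R^2\le s$ this follows from $\omega\le C/s$. For $R^2>s$ it follows from the last property in (11) and a covering. Also
$$\chi^{1/2}|D\varphi(t)|\le Ce^{2(t-s)\Delta}\big(\chi^{1/2}|\Phi(s)|\big).$$
Carleson's embedding theorem [St, Chapter II] states that the heat extension maps $L^2(\mathbb R^N)$ boundedly into $L^2$ of any measure with this box property. Hence
$$\int_s^\tau\|\sqrt\omega\,D\varphi\|_+^2dt\le C\|\Phi(s)\|_+^2\le CE.\tag{16}$$

At a fixed time, write $\Phi=D\varphi+D\psi$ and integrate by parts:
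$$
\int\chi\omega\rho|\Phi|^2=\int\chi\omega\rho\,\Phi:D\varphi-\int\chi\omega\rho\,z\cdot\psi-\int\rho\,\Phi:\big(\psi\otimes\nabla(\chi\omega)\big).
$$
By (11), $\omega\le C/t$ and $|\nabla(\chi\omega)|\le C\chi\sqrt\omega/t$. Therefore
$$\|\sqrt\omega\,\Phi\|_+^2\le C\big(\|\sqrt\omega\,D\varphi\|_+^2+\|z\|_+^2+t^{-2}\|\psi\|_+^2\big).$$
With (15) and (16), this proves $J\le CE$.

For small $\varepsilon_1$, the two steps give $E+J\le C$. Let $s\to0$. ∎

We use Lemma 7 through the following identity. Suppose that fields which are smooth with bounded derivatives on $[s,\tau]$ satisfy
$$\partial_tW-c\Delta W=\operatorname{div}(2\delta\rho DV+G),\qquad W=\rho V+g,$$
with $G$ symmetric. Differentiate $\int W\cdot\phi$ and use $\int\rho DV:\Phi=-\int\rho V\cdot z$. The result is
$$
\int_s^\tau\!\!\int W\cdot h=\int W(s)\cdot\phi(s)-\int_s^\tau\!\!\int\big(2\delta\,g\cdot z+G:\Phi\big).\tag{17}
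$$

## 5. Existence for κ < 1

**Proposition 8.** *Assume (H) with $T=1$, and suppose that all derivatives of the solution are bounded up to $t=0$. If $\varepsilon_1$ is small, then for $\tau,\gamma\in(0,1]$ and $\bar\rho\in I$,*
$$|||w|||_\tau\le C|||e^{t\Delta}w_0|||_\tau+Cp\,|||\rho-\bar\rho|||_\tau.\tag{18}$$

*Proof.* Apply (17) with $s=0$, $W=w$, $V=v$, $g=0$ and
$$G=-w\otimes v-(P(\rho)-P(\bar\rho))\mathrm{Id}.$$
By (13) and Lemma 7,
$$\Big|\iint G:\Phi\Big|\le C\varepsilon_1|||w|||_\tau+Cp\,|||\rho-\bar\rho|||_\tau.$$

For the initial term, let $f(t)=\int e^{t\Delta}w_0\cdot e^{t\Delta}\phi(0)$. Then $f'(t)=2\int e^{t\Delta}w_0\cdot\Delta e^{t\Delta}\phi(0)$. Lemma 7 and $\phi(\tau)=0$ give $\|\phi(0)\|_+\le C\sqrt\tau$ and $\|\Phi(0)\|_+\le C$. By (9) and (10),
$$|f(0)|\le\frac1\tau\int_0^\tau|f|+\int_0^\tau|f'|\le C|||e^{t\Delta}w_0|||_\tau .$$
Take the supremum over $h$ and absorb $C\varepsilon_1|||w|||_\tau$. ∎

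Take $\tau=\gamma=1$ in (18) and use scaling and translation. For any $T$, a solution that satisfies (H) and is smooth up to $t=0$ obeys
$$\|w\|_{\mathcal C_T}\le C\big(\|w_0\|_{\mathrm{bmo}^{-1}_T}+pT\big).\tag{19}$$
Testing (4) with $\chi^{-1}\rho$ gives $c|||\nabla\rho|||^2\le C+Cc^{-1}|||w|||^2\le C$ when $T=1$. After scaling,
$$\sqrt c\,\|\nabla\rho\|_{\mathcal C_T}\le C.\tag{20}$$

Now assume (2) and scale to $T=1$. The data $(\rho_0^n,w_0^n)=e^{\Delta/n}(\rho_0,w_0)$ have bounded derivatives of all orders. By Minkowski's inequality they satisfy the same hypotheses. Let $(\rho^n,w^n)$ be given by the smooth theory.

The quantities $[w^n]_\tau$ and $\|w^n\|_{\mathcal C_\tau}$ are continuous in $\tau$ and tend to $0$ with $\tau$. As long as (H) holds on $(0,\tau]$, Lemma 6 and (19) give
$$[w^n]_\tau\le C\varepsilon_1\sqrt c\le\tfrac12\varepsilon_0\sqrt c,\qquad\|w^n\|_{\mathcal C_\tau}\le C\varepsilon c^\theta\le\tfrac12\eta,$$
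by the choice of $\varepsilon_1$ and then $\varepsilon$. Lemma 4 bounds the norms needed to continue the solution. So $(\rho^n,w^n)$ exists and satisfies (H) on $(0,1]$.

By Lemma 4, a subsequence converges in $C^\infty_{\rm loc}((0,1]\times\mathbb R^N)$. The limit solves the equations and satisfies (3), (20) and the bounds of Lemma 4.

It remains to check the initial data, since the quadratic terms could concentrate at $t=0$. By (18) and (9),
$$\sup_n|||w^n|||_\tau\le C|||e^{t\Delta}w_0|||_\tau+C\sqrt\tau\longrightarrow0\qquad(\tau\to0).$$
Together with (20), this shows that the tensors in (6) satisfy $\sup_n\int_0^\tau\!\int\chi^{-1}|F^n|\to0$. By (4) and (6), $(\rho^n,w^n)(\tau)-(\rho^n_0,w^n_0)\to0$ in distributions, uniformly in $n$. Hence the limit has data $(\rho_0,w_0)$.

## 6. Uniqueness for κ < 1

Take $T=\gamma=1$. Let $(\rho_i,w_i)$, $i=1,2$, be solutions with the same data that satisfy (3). Both satisfy (H). Let $\omega=\omega_1+\omega_2$ be the sum of their weights, and set
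$$\sigma=\rho_1-\rho_2,\qquad V=v_1-v_2,\qquad W=w_1-w_2=\rho_1V+\sigma v_2 .$$
By (4),
$$\sigma(t)=-\int_0^te^{c(t-s)\Delta}\operatorname{div}W(s)\,ds.\tag{21}$$
It therefore suffices to prove $W=0$.

### 6.1. Duality

Use (14) and (17) with $\rho=\rho_1$, $\tau=1$, $g=\sigma v_2$ and
$$G=2\delta\sigma Dv_2-(w_1\otimes v_1-w_2\otimes v_2)-(P(\rho_1)-P(\rho_2))\mathrm{Id}.$$
By (13),
$$|G|\le2|\sigma\nabla v_2|+C\varepsilon_1\sqrt\omega\,(|W|+|\sigma v_2|)+Cp|\sigma|.$$

We first show that the boundary term in (17) tends to zero along a sequence $s\to0$. Put $\varphi=e^{s\Delta}\phi(s)$. By Lemma 7, (9) and (10),
$$\|\phi(s)-\varphi\|_+\le C\sqrt s,\qquad\|\nabla^2\varphi\|_+\le C/\sqrt s.$$
Since $W$ has zero initial value, (6) gives
$$\int W(s)\cdot\varphi=\int_0^s\!\!\int\big(W\cdot\mathcal L\varphi+(F_1-F_2):D\varphi\big).$$
Let $b_s=e^{s\Delta}\int_0^s|F_1-F_2|\,dt$. As $|D\varphi|\le e^{s\Delta}|\Phi(s)|$, we obtain
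$$\Big|\int W(s)\cdot\phi(s)\Big|\le C\big(\sqrt s\,\|W(s)\|_-+|||W|||_s+\|b_s\|_-\big).$$
Since $|||W|||<\infty$, the first two terms tend to zero along a sequence. The functions $b_s$ are uniformly bounded, because $w_i$ and $\nabla\rho_i$ have finite $\mathcal C_1$ norms. Also $\int\chi^{-1}b_s\le C\int_0^s\!\int\chi^{-1}|F_1-F_2|\to0$. Hence $\|b_s\|_-\to0$.

Now apply Lemma 7 in (17), take the supremum over $h$, and absorb $C\varepsilon_1|||W|||$:
$$|||W|||\le C\big(|||\sigma v_2|||+|||\omega^{-1/2}\sigma\nabla v_2|||+p\,|||\sigma|||\big).\tag{22}$$

### 6.2. The case N ≥ 4

By (13) and (H), inequality (22) gives $|||W|||\le C\varepsilon_1\sqrt c\,|||t^{-1/2}\sigma|||$. By (21) and (9),
$$t^{-1/2}\|\sigma(t)\|_-\le Cc^{-1/2}\int_0^1(1-a)^{-1/2}\|W(at)\|_-\,da .$$
Minkowski's inequality in $L^2(dt)$ yields $|||t^{-1/2}\sigma|||\le Cc^{-1/2}|||W|||$. So $|||W|||\le C\varepsilon_1|||W|||$, and $W=0$.

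### 6.3. The case N ≤ 3

Here the pointwise bound (13) loses too large a power of $c$, so we use (12). Put
$$f^{(q)}(t,x)=t^{-N/(2q)}\|f(t)\|_{L^q(B(x,\sqrt t))},$$
$$X=|||t^{-1/2}\sigma^{(\infty)}|||,\qquad Y=|||W^{(4)}|||.$$
By Fubini's theorem, $\|f^{(2)}(t)\|_-$ is comparable to $\|f(t)\|_-$. By a covering argument, multiplying the radius by a fixed constant changes $\|f^{(q)}(t)\|_-$ by a bounded factor.

By (11), $\omega(t,\cdot)$ varies by a bounded factor on balls of radius $\sqrt t$. Thus (13) gives $W^{(4)}\le C\sqrt\omega$, and $Y<\infty$. We prove three inequalities.

**(a) $|||W|||\le C\eta X$.** By (12) and Sobolev's inequality,
$$v_2^{(4)}+\sqrt t\,(\nabla v_2)^{(2)}\le C\eta\sqrt\omega\le C\eta\,t^{-1/2}.$$
So $(\sigma v_2)^{(2)}$ and $(\omega^{-1/2}\sigma\nabla v_2)^{(2)}$ are at most $C\eta t^{-1/2}\sigma^{(\infty)}$. Since $p\le\eta$, the claim follows from (22).

**(b) $Y\le C(|||W|||+\eta X)$.** The left side of (7) equals
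$$\rho(\partial_tv+c\Delta v)+w\cdot\nabla v-2\operatorname{div}\big(\rho(c\nabla v+\delta Dv)\big).$$
As an operator acting on $v$, this is linear in the coefficients $(\rho,w)$. Subtracting the two equations shows that $V$ satisfies the equation of Lemma 5 for $(\rho_1,u_1)$, with
$$
\begin{aligned}
f&=-\sigma(\partial_tv_2+c\Delta v_2)-W\cdot\nabla v_2,\\
g&=2\sigma(c\nabla v_2+\delta Dv_2)-(P(\rho_1)-P(\rho_2))\mathrm{Id}.
\end{aligned}
$$
Normalize at a point $(t,x)$. On $Z_2$ we have (12) for $v_2$, and $|\nabla v_2|\le C$ by Lemma 4. Hence
$$\|V\|_{L^2(Z_2)}+\|f\|_{L^1L^2(Z_2)}+\|g\|_{L^2(Z_2)}\le C\big(\|W\|_{L^2(Z_2)}+\eta\|\sigma\|_{L^2L^\infty(Z_2)}\big).$$
By Lemma 5, Sobolev's inequality and $W=\rho_1V+\sigma v_2$, the same bound holds for $\|W\|_{L^2L^4(Z_{4/3})}$.

Undo the normalization, square, and integrate against $\chi^{-1}(x)\,dx$:
$$\int_{3t/4}^t\|W^{(4)}(s)\|_-^2ds\le C\int_{t/2}^t\big(\|W(s)\|_-^2+\eta^2s^{-1}\|\sigma^{(\infty)}(s)\|_-^2\big)ds .$$
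Summing over $t=(3/4)^j$, $j\ge0$, proves (b).

**(c) $X\le Cc^{-7/8}Y$.** Fix $0<s<t\le 1$. Put $\nu=\frac12+\frac N8\le\frac78$ and $H(x)=\|W(s)\|_{L^4(B(x,\sqrt t))}$.

The balls $B(x+\sqrt t\,j,\sqrt t)$, $j\in\mathbb Z^N$, cover $\mathbb R^N$. Centre the kernel of $\nabla e^{c(t-s)\Delta}$ at any point of $B(x,\sqrt t)$. Since $c(t-s)\le t$, its $L^{4/3}$ norm on the $j$-th ball is at most $C(c(t-s))^{-\nu}e^{-|j|^2/C}$. Hölder's inequality on each ball gives
$$\Big\|\sup_{B(\cdot,\sqrt t)}\big|e^{c(t-s)\Delta}\operatorname{div}W(s)\big|\Big\|_-\le C(c(t-s))^{-\nu}\|H\|_- .$$

Next,
$$1_{B(x,\sqrt t)}\le Cs^{-N/2}\int_{B(x,2\sqrt t)}1_{B(y,\sqrt s)}\,dy.$$
Multiply by $|W(s)|^2$ and apply Minkowski's inequality in $L^2$. This gives
$$H(x)^2\le Cs^{-N/4}\int_{B(x,2\sqrt t)}W^{(4)}(s,y)^2dy,$$
and so $\|H\|_-\le Ct^{N/4}s^{-N/8}\|W^{(4)}(s)\|_-$.

Insert these bounds in (21) and set $s=at$:
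$$t^{-1/2}\|\sigma^{(\infty)}(t)\|_-\le Cc^{-\nu}\int_0^1(1-a)^{-\nu}a^{-N/8}\|W^{(4)}(at)\|_-\,da .$$
Minkowski's inequality in $L^2(dt)$ gives
$$X\le Cc^{-\nu}Y\int_0^1(a(1-a))^{-\nu}da.$$
The integral is finite because $\nu<1$. This proves (c).

Together, (a)–(c) give $Y\le C\eta c^{-7/8}Y=C\varepsilon_1Y$. Hence $W=0$. Theorem 1 is proved for $\kappa<1$. The constants are uniform for $\kappa\le\frac12$, since then $\delta\ge\sqrt3/2$.

## 7. The case κ ≥ 1

This case is perturbative and follows the scheme of [H1], with a complex unknown. Constants may now depend on $\kappa$.

Write $\delta=ik$ with $k\ge0$. Then $\operatorname{Re}w=m+\nabla\rho$ and $w+2\delta\nabla\rho=\bar w$. So (1) implies
$$
\begin{gathered}
\partial_t\rho-\Delta\rho=-\operatorname{div}\operatorname{Re}w,\qquad\partial_tw-\mathcal Lw=-\operatorname{div}F,\\
F=\rho^{-1}w\odot\bar w+(P(\rho)-P(1))\mathrm{Id}.
\end{gathered}\tag{23}
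$$
Conversely, let $(\rho,w)$ solve (23) with data $(\rho_0,m_0+c\nabla\rho_0)$. Since $F$ is real, $\operatorname{Im}w+k\nabla\rho$ solves the heat equation with zero data, and so vanishes. Then $m=w-c\nabla\rho$ is real and $(\rho,m)$ solves (1).

For a given $F$, we claim that the solution of $\partial_tw-\mathcal Lw=-\operatorname{div}F$, $w(0)=w_0$, satisfies
$$\|w\|_{\mathcal E_T}\le C\big(\|w_0\|_{\mathrm{bmo}^{-1}_T}+\|\,|F|^{1/2}\|_{\mathcal E_T}^2\big).\tag{24}$$
Let $w^H$ be the solution with $\Delta$ in place of $\mathcal L$. For $w^H$, (24) is the linear estimate of Koch and Tataru [KT]; see also [W, Lemma 3.1]. We have $w=w^H+\nabla q$, where
$$\partial_tq-(1+ik)\Delta q=ik\operatorname{div}w^H,\qquad q(0)=0.$$
Test with $\chi^{-1}\bar q$, take real parts and rescale. This gives $\|\nabla q\|_{\mathcal C_T}\le C\|w^H\|_{\mathcal C_T}$.

Next write Duhamel's formula for $w(t)$ starting from time $s$, and average over $s\in(t/4,t/2)$. The Gaussian bounds give
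$$[w]_T\le C\|w\|_{\mathcal C_T}+C\sup_{t\le T}t\|F(t)\|_\infty.$$
This proves (24).

Let $w$ lie in the ball of small radius $r$ in $\mathcal E_T$, and define $\rho[w]$ by the first equation in (23). As in Lemma 4, $\rho[w]\in I$ and $\|\rho[w]-\rho[w']\|_\infty\le C[w-w']_T$. Form $F$ and solve the second equation.

By (24), the resulting map has values of norm at most $C(\|w_0\|_{\mathrm{bmo}^{-1}_T}+r^2+pT)$, and Lipschitz constant at most $C(r+pT)$. For $r$ and then $\varepsilon$ small, it is a contraction of the ball.

Iterating (8) after normalization shows that the fixed point is smooth for $t>0$ and that $[\nabla\rho]_T<\infty$. The energy estimate used for (20) gives $\|\nabla\rho\|_{\mathcal C_T}<\infty$. Every solution in the ball is a fixed point, by uniqueness for the linear equations. Taking $\varepsilon_0|c|^{1/2}=\varepsilon_1|c|^\theta=r$ completes the proof of Theorem 1. ∎

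## 8. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Scale to $T=1$, and let $\alpha=\|\rho_0-\bar\rho\|_{L^2}+\|m_0\|_{H^{-1}}$. Constants $C'$ may depend on $N,M,\kappa,P,\bar\rho$, but not on $\alpha$ or $\gamma$. Put $U=(\rho-\bar\rho,w)$.

*Step 1: the solution becomes small.* For the approximations of Section 5 and any $\gamma\in(0,1]$, estimate (18) and Duhamel's formula for (4) give
$$
\begin{aligned}
|||w^n|||&\le C\alpha+Cp\,|||\rho^n-\bar\rho|||,\\
|||\rho^n-\bar\rho|||&\le C\alpha+Cc^{-1/2}|||w^n|||.
\end{aligned}
$$
These quantities are finite, and $pc^{-1/2}\le\varepsilon$. For $\varepsilon$ small, both are therefore at most $C'\alpha$.

Let $n\to\infty$ and $\gamma\to0$. There is then a time $t_0\in[\frac12,1]$ with $\|U(t_0)\|_{L^2}\le C'\alpha$. By Lemma 4, $\|U(t_0)\|_{C^3}\le C'$.

*Step 2: entropy.* Fix a compact interval $I_0\subset(0,\infty)$, with $\bar\rho$ in its interior, on which $P'>0$. Define $\Pi$ by $\Pi''(\rho)=P'(\rho)/\rho$ and $\Pi(\bar\rho)=\Pi'(\bar\rho)=0$. Equations (4) and (7) give the Bresch–Desjardins type identity $\partial_te+\operatorname{div}j+d=0$ (compare [AS]), where
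$$e=\tfrac12\rho|v|^2+\Pi(\rho),\qquad d=\rho Q(\nabla v)+c\,\Pi''(\rho)|\nabla\rho|^2,$$
$$j=\tfrac12\rho|v|^2u-\rho(A\nabla v)^{\mathsf T}v+\Pi'(\rho)(w-c\nabla\rho).$$
Suppose that $\rho\in I_0$ and $u$ is bounded. Then $e$ is comparable to $|U|^2$, and $|j|\le C'(e+\sqrt{ed})$. Hence
$$\frac d{dt}\int\chi^{-1}e+\frac12\int\chi^{-1}d\le C'\gamma\int\chi^{-1}e .$$
Apply Gronwall's lemma and let $\gamma\to0$. As long as these conditions hold,
$$\|U(t)\|_{L^2}^2+\int_{t_0}^t\!\!\int d\le C'\alpha^2.\tag{25}$$

*Step 3: iteration.* The smooth theory provides $r,t_1,K>0$ with the following property. If $\|U(t')\|_{C^2}\le r$, the solution continues to $[t',t'+t_1]$ with $\rho\in I_0$ and $\|U\|_{C^{3/2}\times C^{3/4}}\le K$, and moreover $\|U(t'+t_1)\|_{C^3}\le K$.

For small $\alpha$, interpolation between $L^2$ and $C^3$ gives $\|U(t_0)\|_{C^2}\le r$. By (25) and the same interpolation, this bound is recovered at each time $t_0+nt_1$. So the solution is global, and all its derivatives are bounded on $[t_0,\infty)$.

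By (25), $\nabla U$ is square integrable on $(t_0,\infty)\times\mathbb R^N$. It is also uniformly continuous, so $\|\nabla U(t)\|_\infty\to0$. With the $L^2$ bound, this gives $\|U(t)\|_\infty\to0$, and hence $\|m(t)\|_\infty\to0$. ∎

*Proof of Corollary 3.* By (9) and scaling, $\|\nabla\rho_0\|_{\mathrm{bmo}^{-1}_T}\le C_NM$ for all $T$. Recall that $c\le\kappa^2$ and that $\varepsilon$ does not depend on $\kappa\le\frac12$. Choose $\kappa_0\le\frac12$ with $C_NM\kappa_0^{1/4}\le\varepsilon/2$. For $\kappa\le\kappa_0$,
$$\|c\nabla\rho_0\|_{\mathrm{bmo}^{-1}_T}\le\tfrac12\varepsilon c^{7/8}.$$

The momentum $m_0=\rho_0u_0$ is the sum of a bounded function and a function with arbitrarily small $L^N$ norm. The standard bounds $\|f\|_{\mathrm{bmo}^{-1}_T}\le C\|f\|_{L^N}$ and $\|f\|_{\mathrm{bmo}^{-1}_T}\le C\sqrt T\|f\|_\infty$ show that $\|m_0\|_{\mathrm{bmo}^{-1}_T}\to0$ as $T\to0$. So (2) holds for small $T$, which proves (a).

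In (b), $T$ can be chosen independently of $E$, and $\|\rho_0-\bar\rho\|_{L^2}\le M|E|^{1/2}$. Theorem 2 applies. ∎
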